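\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\G}{{\cal G}}
\newcommand{\N}{{\sf N}}
\newcommand{\Z}{{\sf Z}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Geometric-Algebra Quantum-Like Algorithms with a Single Oracle Call}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aerts and Czachor solved the Deutsch-Jozsa problem for a function of $n$ bits with one oracle call in the geometric algebra of an $(n+1)$-dimensional space. We show that this one call can replace all the calls of any geometric-algebra algorithm, and hence of any quantum algorithm, with no increase of dimension. Each call is replaced by $O(n)$ algebraic steps, which is optimal. The error is doubly exponentially small, and it vanishes if $O(\sqrt n)$ dimensions are added and $O(n^2)$ steps per call are used. In the original space, one call and polynomially many steps decide every property of the function that is decidable with $n+O(\log n)$ bits of memory and unlimited queries. In polynomial dimension the model decides exactly PSPACE, relative to the oracle.
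\end{abstract}
\maketitle

\section{Introduction}

A quantum algorithm pays for every use of its oracle. The state returned by the oracle cannot be copied, and one state cannot act on another. Both restrictions disappear in the scheme of Aerts and Czachor \cite{AC06,AC07}, where states are multivectors of a Geometric Algebra (GA) and can be multiplied without enlarging the space. These authors solved the Deutsch-Jozsa problem \cite{DJ} for $f:\{0,1\}^n\to\{0,1\}$ with one oracle call in dimension $n+1$, and expected other quantum algorithms to have similar translations.

The multivector returned by their call contains all the values of $f$. The difficulty is to use these values efficiently. An oracle treats each of the $2^n$ blades separately, whereas the geometric product is a product of matrices of size about $2^{n/2}$ and mixes all the coefficients. One could put the values of $f$ on the diagonal of a matrix. This doubles the dimension of the Euclidean space and gives up the compression that motivates the scheme.

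In this paper we show that the doubling is unnecessary. The coefficientwise product of two multivectors can be obtained from geometric products in the same algebra (Theorem~\ref{T1}). It follows that the Deutsch-Jozsa call is the only call that any algorithm needs. Every other call can be replaced by $O(n)$ steps (Theorem~\ref{T2}), and this order cannot be lowered (Theorem~\ref{T3}). We then determine what the model computes: dimension $S$ suffices for $S$ bits of memory, and polynomially many steps give exactly polynomial space (Theorem~\ref{T4}). Each theorem is stated at the end of the derivation that proves it.

The closest earlier work is Czachor's construction of elementary gates \cite{C07,AC08}. It translates every quantum circuit into GA gate by gate, so each query remains a call. Particular problems were treated by Magulski and Or{\l}owski \cite{MO} (Simon's problem) and by Paw{\l}owski \cite{P} (search with one call, and factoring, by inspection of the final multivector). Recently Muchane \cite{M} studied the opposite direction, a postselected quantum circuit for the geometric product. We know of no general reduction of the number of calls in this literature, and of no characterization of the power of the model.

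Several of our tools are borrowed. The quadratic weights of Sec.~\ref{prod} are those of Strassen's degeneration of matrix multiplication into independent products \cite{Strassen}, whose rate was shown to be optimal in \cite{KMZ}. The exact variant uses Behrend's spheres \cite{Behrend}, as in \cite{CFL,AB}. Fast conversion between multivectors and matrices is due to Leopardi \cite{Leopardi}. The link between operations on exponentially long vectors and polynomial space goes back to Pratt and Stockmeyer \cite{PS}; see \cite{BH} for tensor circuits. Our contribution is to carry out the required constructions inside the algebra itself, in few steps and without new dimensions.

\section{Original GA algorithm}

Let $\G_d$ be the real algebra generated by $e_1,\dots,e_d$, with $e_je_k+e_ke_j=2\delta_{jk}$. Its blades $e_A=e_1^{A_1}\dots e_d^{A_d}$ are labelled by strings of bits, and $\G_n\subset\G_d$ for $n\le d$. For $Y=\sum_AY_Ae_A$ we put
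\be
\|Y\|=\sum_A|Y_A|,\qquad \|Y\|_\infty=\max_A|Y_A|.
\ee
A product of blades is a blade up to a sign, so $\|XY\|\le\|X\|\,\|Y\|$. The reverse is denoted by $Y^\dag$. The grade involution $\hat Y$ is the automorphism $e_j\mapsto -e_j$. For $d\ge n+1$ the oracle is the linear map
\be
E_fe_{A_1\dots A_d}=e_{A_1\dots A_n,\,A_{n+1}\oplus f(A_1\dots A_n),\,A_{n+2}\dots A_d}.
\ee
Let $E_d=(1+e_1)\dots(1+e_d)$, the sum of all the blades. The algorithm of \cite{AC06} makes the call
\be
E_fE_{n+1}e_n=S_f(1-e_{n+1}),\qquad S_f=\sum_{A\in\{0,1\}^n}(-1)^{f(A)}e_A.\label{call}
\ee
It then multiplies by $E_n^\dag$ and reads the scalar part $\sum_A(-1)^{f(A)}$.

As in \cite{C07,AC08}, we count an operation on whole multivectors as one step. An {\it algorithm in $\G_d$\/} is a finite list of steps, fixed independently of $f$. Each step produces one entry, which is
\begin{itemize}
\item a basis vector, or a real scalar of modulus at most 1;
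\item the sum or the geometric product of two earlier entries;
\item the reverse or the grade involution of an earlier entry; or
\item $E_f$ applied to an earlier entry (a {\it call\/}).
\end{itemize}
Entries may be reused. The output is the scalar part of the last entry. An algorithm is {\it dyadic\/} if its only scalar constants are $\pm1$ and $1/2$. A {\it subroutine\/} is a list without calls which is given some multivectors as inputs.

The grade involution is not used in \cite{AC06}. For even $d$ it adds nothing, since $\hat Y=IYI^\dag$ with $I=e_1\dots e_d$. For odd $d$, a reader who does not admit it as a step should replace $d$ by $d+1$ in our results.

\section{Binary parametrization and operations on bits}\label{bits}

\subsection{Gates and sweeps}

The following maps are variants of those in \cite{C07}. Since $e_je_Ae_j=(-1)^{A_1+\dots+A_d-A_j}e_A$, the map
\be
\Z_jY=e_j\hat Ye_j
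\ee
multiplies $e_A$ by $(-1)^{A_j}$. Left multiplication by $e_j$ negates the $j$th bit and produces the sign $(-1)^{A_1+\dots+A_{j-1}}$. Hence
\be
\N_jY=e_j\,\Z_1\dots\Z_{j-1}Y
\ee
negates the $j$th bit with no sign. With $J=e_1\dots e_{j-1}$, the multivector $\Z_1\dots\Z_{j-1}Y$ equals $JYJ^\dag$ for odd $j$ and $J\hat YJ^\dag$ for even $j$. All the $J$'s are prepared once, in $O(d)$ steps. Afterwards $\N_j$ and $\Z_j$ cost $O(1)$ steps each.

A {\it gate\/} is a linear map acting on a bounded number of bits of the label $A$. It is a linear combination of products of the $\N_j$ and $\Z_j$ for those bits. Thus a gate with bounded entries costs $O(1)$ steps. Exchanging two bits and deleting the blades with a given value of one bit are examples. A multivector with complex coefficients is stored as a pair of real ones, which costs a constant factor. Here $i$ is a formal scalar and not a blade.

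A {\it sweep\/} visits $L$ groups of boundedly many bits, carrying a state from a fixed finite set. At each group the state and the bits determine new bits, a new state and a sign. The resulting linear map costs $O(L)$ steps. Indeed, keep one multivector $Y_\sigma$ for each state $\sigma$, starting with $Y$ in the initial state and 0 in the others. A visit replaces $Y_\tau$ by $\sum_\sigma g_{\tau\sigma}Y_\sigma$, where the $g_{\tau\sigma}$ are gates. At the end add all the $Y_\sigma$. For instance, addition and subtraction of binary numbers modulo a power of 2 are sweeps, with the carry as the state.

\subsection{Borrowed dimensions}

Write an element of $\G_{d+1}$ as $Y_0+Y_1e$, with $e=e_{d+1}$ and $Y_0,Y_1\in\G_d$. Then
\be
(X_0+X_1e)(Y_0+Y_1e)=(X_0Y_0+X_1\hat Y_1)+(X_0Y_1+X_1\hat Y_0)e.
\ee
The involution of $Y_0+Y_1e$ is $\hat Y_0-\hat Y_1e$, and the reverse is $Y_0^\dag+\hat Y_1^\dag e$. So a subroutine in $\G_{d+1}$ can be run on pairs in $\G_d$, with a constant factor more steps. By iteration, $c$ dimensions can be {\it borrowed\/} at the price of a factor $2^{O(c)}$.

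\section{Cartan representation}\label{cartan}

We need the matrix representation in a form that can be reached by steps of an algorithm. Let $2m\le d$ and $K=2^m$. Write a blade as $e_{a,b,B}$. Here $0\le a,b<K$ have binary digits $a_k=A_{2k-1}$ and $b_k=A_{2k}$, least significant first, and $B$ denotes the remaining bits. The corresponding coefficient of $Y$ is $Y(a,b,B)$. For elements of $\G_{2m}$ we omit $B$.

For $k=1,\dots,m$ put
\be
u_k^{00}=\frac{1-ie_{2k-1}e_{2k}}2,\quad
u_k^{01}=\frac{e_{2k-1}+ie_{2k}}2,\quad
u_k^{10}=\frac{e_{2k-1}-ie_{2k}}2,\quad
u_k^{11}=\frac{1+ie_{2k-1}e_{2k}}2.
\ee
In the representation $e_{2k-1}=\sigma_1$, $e_{2k}=\sigma_2$ these are the four $2\times2$ matrix units. The element $u_k^{xy}$ is odd if $x\ne y$, and even otherwise. Elements with different $k$ anticommute if both are odd, and commute otherwise. Let $U_{ab}=u_1^{a_1b_1}\dots u_m^{a_mb_m}$ and $\beta(a,b)=\sum_{k<l}a_kb_l$ mod 2. Reordering the factors gives
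\be
U_{ab}U_{b'c}=\delta_{bb'}(-1)^{\beta(b\oplus c,\,a\oplus b)}U_{ac}.
\ee
By bilinearity, $\beta(b,a\oplus b)+\beta(c,b\oplus c)+\beta(b\oplus c,a\oplus b)=\beta(c,a\oplus c)$ mod 2. Therefore
\be
M_{ab}=(-1)^{\beta(b,\,a\oplus b)}U_{ab}\qquad\mbox{satisfies}\qquad M_{ab}M_{b'c}=\delta_{bb'}M_{ac}.
\ee

Define a linear map by $\Phi e_{a,b,B}=M_{ab}\,e_{0,0,B}$. Its sign is produced by a sweep whose state is the parity of the digits $b_k$ already visited. The rest of $\Phi$ consists of the $m$ invertible gates $e_{2k-1}^xe_{2k}^y\mapsto u_k^{xy}$. Hence $\Phi$ and $\Phi^{-1}$ cost $O(m)$ steps. For $P\in\G_{2m}$ and $Q\in\G_d$ we thus obtain in $O(m)$ steps the multivector $P*Q=\Phi^{-1}\big((\Phi P)(\Phi Q)\big)$, with coefficients
\be
(P*Q)(r,c,B)=\sum_tP(r,t)\,Q(t,c,B).\label{star}
\ee

We also need to multiply each $Y(a,b,B)$ by $\theta^{a^2}$, for a given scalar $\theta>0$. This map is $Y\mapsto\Phi^{-1}(D\,\Phi Y)$, where $D=\sum_a\theta^{a^2}M_{aa}$. To construct $D$, note that the $p_k=u_k^{11}$ are commuting idempotents, $p_kM_{aa}=a_kM_{aa}$, and $\sum_aM_{aa}=1$. Put
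\be
\alpha_l=\sum_{k\le l}2^{k-1}p_k,\qquad D_l=\theta^{\alpha_l^2},\qquad L_l=\theta^{2^{l+1}\alpha_l},\qquad\theta_l=\theta^{4^l}.
\ee
Then $D_0=L_0=1$, $\theta_0=\theta$ and $D_m=D$. From $\alpha_{l+1}=\alpha_l+2^lp_{l+1}$ we get
\be
\theta_{l+1}=\theta_l^4,\qquad
D_{l+1}=D_l\,(1-p_{l+1}+\theta_lL_lp_{l+1}),\qquad
L_{l+1}=L_l^2\,(1-p_{l+1}+\theta_{l+1}p_{l+1}).
\ee
So the weighting also costs $O(m)$ steps.

\section{GA formulation of the coefficientwise product}\label{prod}

For $X\in\G_n$ and $Y\in\G_d$, with $n\le d$, define
\be
X\circ Y=\sum_{A_1\dots A_d}X_{A_1\dots A_n}Y_{A_1\dots A_d}\,e_{A_1\dots A_d}.
\ee

\subsection{No additional dimensions}

Let $k\ge1$ and $\eps=2^{-2^k}$. The scalars $\eps^{\pm1}$ are obtained from $1/2$ and $1+1$ by $k$ squarings each.

Assume first that $n=2m-2$, that $d\ge2m$, and that $Y$ does not involve $e_{2m-1}$ or $e_{2m}$. Then $X(a,b)$ and $Y(a,b,B)$ vanish unless $0\le a,b<K/2$. We read them as zero for all other integers $a,b$. Define
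\be
P(r,t)&=&\eps^{2rt}X(r,t),\label{P}\\
Q(t,c,B)&=&\eps^{(c-t)^2}Y(c-t,t,B),\label{Q}\\
R(r,b,B)&=&\eps^{b^2-(r+b)^2}(P*Q)(r,r+b,B)\qquad\mbox{for }0\le r,b<K/2.\label{R}
\ee
The other coefficients of $R$ are zero.

Each of these multivectors costs $O(m)$ steps. We use the weightings by $\eps^{\pm a^2}$, the exchange $(a,b)\mapsto(b,a)$, which is a product of $m$ gates, and the shear $(a,b)\mapsto(a+b\ {\rm mod}\ K,\,b)$ and its inverse, which are sweeps.
\begin{itemize}
\item For $P$, write $2rt=(r+t)^2-r^2-t^2$. The first of these weights is applied between a shear and its inverse, and the last between two exchanges.
\item For $Q$, apply to $Y$ the weight $\eps^{a^2}$, the shear and the exchange.
\item For $R$, apply to $P*Q$ the exchange, the weight $\eps^{-a^2}$, the inverse shear, the weight $\eps^{a^2}$ and the exchange. Then delete the blades containing $e_{2m-1}$ or $e_{2m}$.
\end{itemize}
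The reduction modulo $K$ has no effect, since two numbers below $K/2$ have a sum below $K$.

Now insert (\ref{P}) and (\ref{Q}) in (\ref{star}) and (\ref{R}). The exponent of $\eps$ in the $t$th term is
\be
2rt+(r+b-t)^2+b^2-(r+b)^2=(t-b)^2.
\ee
With $\delta=t-b$ we obtain
\be
R(r,b,B)=\sum_\delta\eps^{\delta^2}X(r,b+\delta)\,Y(r-\delta,b+\delta,B).
\ee
The term $\delta=0$ gives $X\circ Y$. Each other $\delta$ contributes a multivector of norm at most $\eps^{\delta^2}\|X\|_\infty\|Y\|$. As $\eps\le1/4$, we have $\sum_{\delta\ne0}\eps^{\delta^2}\le2\eps/(1-\eps)\le3\eps$.

It remains to remove the assumptions. If $n$ is odd, replace $X$ by $X(1+e_{n+1})$, $n$ by $n+1$, and $d$ by $\max(d,n+1)$. Next add four dimensions and exchange the bits $n+1$, $n+2$ with the bits $d+3$, $d+4$, which are zero. Compute $R$, undo these exchanges, and keep the part lying in the original algebra. The last operation does not increase the error. At most five dimensions were added, and they can be borrowed. We denote the result by $X\odot Y$.

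\subsection{No error}

Let $w=\lceil\sqrt n\,\rceil$ and $\ell=\lceil n/2w\rceil$. Multiplying $X$ by factors $1+e_j$ as above, we may assume $n=2w\ell$. This adds fewer than $2w$ dimensions. Regard the first $n$ bits as two vectors $a,b\in\{0,\dots,2^w-1\}^\ell$, and put $g(a,b)=|a-b|^2<\ell4^w$.

Give each coordinate of $a$ and $b$ one more bit. Attach to each of the two vectors a register of $\lceil\log_2(\ell4^w)\rceil$ bits. These $O(\sqrt n)$ auxiliary bits are new dimensions and are initially zero. After $O(n)$ exchanges of bits, the two enlarged indices are the matrix indices of Sec.~\ref{cartan}. Define
\be
P\big((r,g),(t,g)\big)&=&X(r,t)\qquad\ \ \mbox{for }g=g(r,t),\\
Q\big((t,g),(a+t,g),B\big)&=&Y(a,t,B)\quad\ \mbox{for }g=g(a,t),
\ee
with all other coefficients zero, and
\be
R(r,b,B)=(P*Q)\big((r,g),(r+b,g),B\big)\qquad\mbox{for }g=g(r,b).
\ee
A term $X(r,t)Y(a,t,B)$ occurs in $R(r,b,B)$ exactly when $a+t=r+b$ and $g(r,t)=g(a,t)=g(r,b)$. With $v=r-b$ and $\delta=t-b$ the second condition reads $|v-\delta|^2=|v-2\delta|^2=|v|^2$. Then
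\be
2|\delta|^2=|v|^2+|v-2\delta|^2-2|v-\delta|^2=0.
\ee
Only $t=b$, $a=r$ survives, so $R=X\circ Y$.

To count the steps, note that $g(a,b)$ is a sum of $O(\ell w^2)$ monomials of degree at most two in the bits. Adding one of them to a register, modulo its size, is a sweep of length $O(w)$ which reads the controlling bits first. So adding $g(a,b)$ to both registers is a permutation of blades that costs $O(\ell w^3)=O(n^2)$ steps. It maps $X$ to $P$. Followed by the coordinatewise shear and the exchange, it maps $Y$ to $Q$. To get $R$ from $P*Q$, subtract the first vector from the second, subtract $g$ from both registers, delete the blades with a nonzero auxiliary bit, and restore the order of the bits. Summing up:

\begin{theorem}\label{T1}
Let $1\le n\le d$, $k\ge1$ and $\eps=2^{-2^k}$.

(i) After $O(d+k)$ preparatory steps, a dyadic subroutine of $O(n)$ steps in $\G_d$ computes from any $X\in\G_n$, $Y\in\G_d$ a multivector $X\odot Y$ with
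\be
\|X\odot Y-X\circ Y\|\le3\eps\,\|X\|_\infty\|Y\|.
\ee

(ii) After $O(d)$ preparatory steps, a dyadic subroutine of $O(n^2)$ steps in $\G_{d+O(\sqrt n)}$ computes $X\circ Y$ exactly.
\end{theorem}

\section{GA formulation of general oracle problems}

\subsection{One call}\label{one}

The call (\ref{call}) gives $S_f=\frac12(1+\Z_{n+1})E_fE_{n+1}e_n$. For any $Y\in\G_d$ we have
\be
E_fY=\tfrac12(1+\N_{n+1})Y+S_f\circ\Big(\tfrac12(1-\N_{n+1})Y\Big).\label{replay}
\ee
Indeed, the right side acts as the identity on blades with $f(A_1\dots A_n)=0$, and as $\N_{n+1}$ on the others. So an algorithm with $s$ steps and $q$ calls is equivalent to one that makes only the call (\ref{call}), has $O(d+s)$ steps, and uses $\circ$ as an additional kind of step $q$ times.

Take any list of $s'$ steps in which $\circ$ is allowed, and replace each $\circ$ by $\odot$. Let $\rho_t=4^{4^t}$. We claim that after $t$ steps all the entries of both lists have norm at most $\rho_t$, and that corresponding entries differ by at most $\eps\rho_t$.

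Suppose this holds with $\rho=\rho_t\ge4$. Constants have norm at most 1. Calls, reverses and involutions preserve the norm. A sum at most doubles both bounds. A geometric or coefficientwise product has norm at most $\rho^2$ and error at most $2\eps\rho^2$. Replacing $\circ$ by $\odot$ adds at most $3\eps\rho^2$ to both. As $\rho_{t+1}=\rho^4\ge5\rho^2$, the claim follows. For an integer $p\ge0$ choose $k=2s'+2+p$. The final error is then at most
\be
\eps\rho_{s'}=2^{2^{2s'+1}-2^k}\le2^{-2^p}.\label{err}
\ee

In a dyadic algorithm with $s$ steps every coefficient is an integer multiple of $2^{-2^s}$, because a step at most squares the common denominator. For $p=s+1$ the error (\ref{err}) is at most a quarter of this unit. With Theorem~\ref{T1} we arrive at the main result.

\begin{theorem}\label{T2}
Let an algorithm in $\G_d$, $d\ge n+1$, have $s$ steps, of which $q$ are calls.

(i) For every $p\ge0$ there is an algorithm in the same $\G_d$, with $O(d+s+p+qn)$ steps, whose only call is (\ref{call}) and whose last entry is within $2^{-2^p}$ of the original one for every $f$. If the original algorithm is dyadic, so is the new one, and for $p=s+1$ rounding recovers the original output exactly.

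(ii) In $\G_{d+O(\sqrt n)}$ there is an algorithm with $O(d+s+qn^2)$ steps, whose only call is (\ref{call}) and whose output equals the original one for every $f$.
\end{theorem}

In particular, consider a quantum circuit on $d$ qubits with $g$ gates of bounded size and $q$ queries to $f$. Store its state as a complex multivector, starting from the scalar 1. A quantum gate is a gate in the sense of Sec.~\ref{bits}, and a query is $E_f$ applied to the real and imaginary parts. Delete the blades with the rejecting value of the output bit, and let $Y_0+iY_1$ be what remains. The acceptance probability is the scalar part of $Y_0^\dag Y_0+Y_1^\dag Y_1$. By Theorem~\ref{T2} it is computed in $\G_d$ to within $2^{-2^p}$, with {\it one\/} call and $O(d+g+p+qn)$ steps.

\subsection{Cost of replacing a call}

Equation (\ref{replay}), with $\odot$ in place of $\circ$, reproduces $E_fY$ to within $3\eps\|Y\|$ in $O(n)$ steps. We show that this order is necessary, whatever has been stored beforehand and however many dimensions are available.

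Let $n\ge6$, and let $f(A)=1$ only for $A=0\dots0$. Suppose a subroutine of $s$ steps in $\G_d$ receives $Y$, together with any multivectors independent of $Y$, and returns $T(Y)$ such that
\be
\|T(Y)-E_fY\|\le2^{-n}\|Y\|\qquad\mbox{for all }Y\in\G_d.\label{acc}
\ee

Let $\rk W$ be the rank of left multiplication by $W$ on $\G_d$. It is subadditive, and it does not grow when $W$ is multiplied on either side. It is preserved by the involution, which is an automorphism, and by the reverse, which transposes left multiplication in the basis of blades. For an idempotent it equals the trace, which is $2^d$ times the scalar part.

Run the subroutine on $Y$ and on 0, and consider the differences of corresponding entries. Since $VW-V'W'=(V-V')W+V'(W-W')$, a step at most doubles their largest rank. By (\ref{acc}), $T(0)=0$. Hence
\be
\rk T(Y)\le2^s\,\rk Y.\label{rank}
\ee

Put $\nu=\lfloor n/2\rfloor-1$ and $v_j=e_{2j-1}e_{2j}e_{2j+1}e_{2j+2}$ for $j=1,\dots,\nu$. The $v_j$ commute and have square 1. Their $2^\nu$ products are, up to signs, distinct blades. Thus
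\be
F=\prod_{j=1}^\nu\frac{1+v_j}2,\qquad C=\frac{1-e_{n+1}}2
\ee
are commuting idempotents, and $Y=FC$ has $\|Y\|=1$ and $\rk Y=2^{-\nu}\,\rk C$. The oracle changes the sign of the part $2^{-\nu}C$ of $Y$ and fixes the rest. So $E_fY=(F-\gamma)C$, where $\gamma=2^{1-\nu}\le1/2$. The first factor has the inverse
\be
V=\frac F{1-\gamma}-\frac{1-F}\gamma,\qquad\|V\|\le2+2^\nu<2^n.
\ee
Write $T(Y)=E_fY+\Delta$. Then $V\,T(Y)\,C=(1+V\Delta)C$, and $1+V\Delta$ is invertible because $\|V\Delta\|<1$. It follows that $\rk T(Y)\ge\rk C=2^\nu\,\rk Y$. Comparison with (\ref{rank}) gives:

\begin{theorem}\label{T3}
For $n\ge6$ there is an $f$ such that, in every dimension $d\ge n+1$, a subroutine satisfying (\ref{acc}) has at least $\lfloor n/2\rfloor-1$ steps.
\end{theorem}

\subsection{Dimension as memory}

An instance of an oracle problem is a string $x$ together with a function $f$ of $n$ bits, where $n$ is computable from $x$ in polynomial time and is polynomially bounded in $|x|$. An algorithm built from $x$ {\it decides\/} the problem if its output is positive exactly for those $f$ for which the answer is yes.

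Fix a deterministic Turing machine that always halts. It has a read-only input $x$ and a binary work tape of $S+O(\log(S+|x|))$ cells, where $S\ge n+1$. It may ask at any time for the value of $f$ on the first $n$ cells. Its configurations are strings $u$ of $h=S+O(\log(S+|x|))$ bits, beginning with the tape. Let $\sigma(u)$ be the next configuration, with halting configurations and invalid strings left fixed. A Boolean circuit of size polynomial in $h$ and $|x|$ computes $\sigma(u)$ from $u$ and $f(u_1\dots u_n)$.

We work in $\G_H$, $H=h+1$, and at first allow $\circ$ as a step. Think of the blades as processors with addresses $(u,\tau)$, $\tau\in\{0,1\}$. A multivector with coefficients 0 and 1 stores one bit in each processor. Negation is $E_H-Y$ and conjunction is $X\circ Y$, so all the processors can evaluate a Boolean circuit simultaneously. The $j$th bit of the address and the value $f(u_1\dots u_n)$ are stored in
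\be
\tfrac12(1-\Z_j)E_H\qquad\mbox{and}\qquad\tfrac12\big(E_H-S_f(1+e_{n+1})\dots(1+e_H)\big).
\ee
The map $\N_j$ exchanges data between addresses differing in the $j$th bit. A cyclic shift of the addresses by $2^j$ is a sweep. Thus in polynomially many steps every processor $(u,\tau)$ holds $\sigma(u)$.

We now pass from the table of any map $\pi$ on $h$-bit strings to the table of $\pi^2$, by the sorting method of Nassimi and Sahni \cite{NS}. Each processor forms a record (key, tag, home, value), in which the home is its own address and the tag is $\tau$. Processor $(u,0)$ takes key $u$ and value $\pi(u)$. Processor $(u,1)$ takes key $\pi(u)$ and value 0.
\begin{enumerate}
\item Sort the records lexicographically. Batcher's bitonic network \cite{Batcher} does this in $H(H+1)/2$ rounds. In each round every record is compared with the one whose address differs in a specified bit, and the direction of the comparison is read from the address. Each key has exactly one record with tag 0, and it now precedes the other records with that key.
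\item Mark the records with tag 0. For $j=0,\dots,H-1$, let each unmarked record copy the value and the mark of the record $2^j$ places earlier. By induction, after round $j$ a record is marked exactly if there is a record with tag 0 fewer than $2^{j+1}$ places before it (itself included), and it then holds the value of the nearest one. The first record has tag 0, so nothing is copied across the end of the cyclic shift. In the end a record with key $y$ has value $\pi(y)$.
\item Sort by the homes. Processor $(u,1)$ now holds $\pi(\pi(u))$, and passes it to $(u,0)$.
\end{enumerate}
This takes polynomially many steps in $h$. After $h$ repetitions we have the table of $\sigma^{2^h}$, which sends the initial configuration to the halting one. Compute the bit that says whether this configuration accepts, move it to the scalar blade by means of the $\N_j$, and subtract $1/2$. The output is $\pm1/2$.

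Replace $\circ$ by $\odot$, with $p=1$ in (\ref{err}). The error is at most $1/4$, so the sign is unchanged. The only call takes place in $\G_{n+1}\subset\G_S$. For the remaining steps we borrow the $H-S=O(\log(S+|x|))$ dimensions beyond $S$, at the price of a polynomial factor.

Conversely, take a dyadic algorithm with $s$ steps in $\G_d$ and any number of calls. By induction its coefficients have modulus at most $2^{2^s}$, and they are multiples of $2^{-2^s}$. So its entries form a table of $2^{O(s+d)}$ binary digits. Appending one entry requires only signs, permutations of labels, values of $f$, and products and iterated sums of integers. These are computable in space logarithmic in the length of the table \cite{Vollmer}, that is, in space $O(s+d)$. Compose the $s$ stages, recomputing each digit of an earlier table whenever it is needed. The sign of the output is then found in space $O(s(s+d))$. We have proved:

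\begin{theorem}\label{T4}
(i) Let $S\ge n+1$. A problem decided deterministically with $S+O(\log(S+|x|))$ binary work cells and any number of queries to $f$ is decided by a dyadic algorithm in $\G_S$ whose only call is (\ref{call}). The algorithm is constructed in time polynomial in $S$ and $|x|$.

(ii) The problems decided by dyadic algorithms of polynomial dimension, constructed from $x$ in polynomial time, are exactly those decidable in polynomial space with oracle $f$. This holds with one call and with any number of calls.
\end{theorem}

Taking $x=1^n$ and $S=n+1$, we see that the algebra used in \cite{AC06} already decides every property of $f$ that needs $n+O(\log n)$ bits of memory.

Products of two entries that both depend on $f$ are essential here. Without them, as in the original algorithm, each call raises the degree in the values of $f$ by at most one. A polynomial whose sign gives the parity of $2^n$ bits has degree at least $2^n$ \cite{MP}. So deciding the parity of the table of $f$ by the sign of the output would take $2^n$ calls.

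\section{Explicit examples}

\subsection{Two bits}

Let $n=2$, so that $m=2$ and $K=4$. Omitting rows and columns of zeros, (\ref{P}) and (\ref{Q}) give
\be
P=\begin{pmatrix}X_{00}&X_{01}\\X_{10}&\eps^2X_{11}\end{pmatrix},\qquad
Q=\begin{pmatrix}Y_{00}&\eps Y_{10}&0\\0&Y_{01}&\eps Y_{11}\end{pmatrix},
\ee
\be
P*Q=\begin{pmatrix}
X_{00}Y_{00}&X_{01}Y_{01}+\eps X_{00}Y_{10}&\eps X_{01}Y_{11}\\
X_{10}Y_{00}&\eps X_{10}Y_{10}+\eps^2X_{11}Y_{01}&\eps^3X_{11}Y_{11}
\end{pmatrix}.
\ee
Formula (\ref{R}) selects the entries $(0,0)$, $(0,1)$, $(1,1)$, $(1,2)$ and multiplies them by $1$, $1$, $\eps^{-1}$, $\eps^{-3}$. The result is
\be
X\odot Y=X\circ Y+\eps\,\big(X_{00}Y_{10}\,e_{01}+X_{11}Y_{01}\,e_{10}\big).
\ee

\subsection{Game tree}

Let the values of $f$ be the leaves of a complete binary NAND tree of depth $n$. A bounded-error quantum algorithm needs $\Omega(2^{n/2})$ queries to evaluate the root \cite{BS}. In GA put
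\be
W_0=\tfrac12(E_n-S_f),\qquad W_j=E_n-W_{j-1}\circ\N_jW_{j-1},\qquad j=1,\dots,n.
\ee
The coefficients of $W_j$ are the values of the nodes at height $j$. Hence the scalar part of $W_n$ is the value of the root. The list has $O(n)$ steps, $n$ of which are $\circ$. By Theorem~\ref{T1} and (\ref{err}), the tree is evaluated in $\G_{n+1}$ with one call and $O(n^2)$ steps.

\section{Final remarks}

Aerts and Czachor placed their scheme between quantum algorithms and the compressed representations of cognitive science. Theorem~\ref{T1} shows that it contains the basic operations of the latter as well, in the same dimension and to any accuracy. The binding of Binary Spatter Codes \cite{Kanerva}, written with entries $\pm1$, is $\circ$ itself. The circular convolution of Holographic Reduced Representations \cite{Plate} reduces to $\circ$ by the Fourier transform on $2^d$ points, which is a product of $O(d^2)$ gates.

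All our counts treat a geometric product as one step, and we make no claim about its physical implementation. Theorem~\ref{T4} shows how strong this assumption is. The subroutine that keeps the dimension fixed uses coefficients with exponentially many digits. The polynomial-space power does not depend on them: with the exact subroutine, the simulation of a machine involves only numbers with $O(H)$ digits. We do not know whether $\circ$ can be computed exactly, in the same dimension and in polynomially many steps. Borrowing the dimensions needed in Theorem~\ref{T1}(ii) achieves the first two requirements at the price of a factor $2^{O(\sqrt n)}$.

\end{document}
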